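# The Exact Price of Budget Balance in General Quasi-linear Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green and Laffont (1979) showed that a strategyproof mechanism cannot be both efficient and budget balanced. Balance can be restored by ignoring one agent, the *sink*, and giving her the payments of the others. Nath and Sandholm (2016) proved that this is optimal among deterministic neutral mechanisms and asked for the optimal randomized mechanism. We answer this question exactly, for every number $n$ of agents, when the guarantee must hold for any number of alternatives.

With three or more agents, no randomized budget-balanced mechanism has a smaller worst-case inefficiency than a single fixed sink. With two agents, randomization removes exactly half of the inefficiency.

We also solve the problem in which money may be burnt. If a burnt unit costs $\kappa$, the smallest worst-case loss is a fraction $\kappa/(1+n\kappa)$ of the optimal welfare. It is attained by a lottery between the VCG mechanism and a random sink. Hence the agents can be guaranteed exactly $(n-1)/n$ of the optimal welfare under budget balance, and exactly $n/(n+1)$ if they may burn money.

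The lower bounds assume nothing beyond truthfulness in expectation and the budget constraint. They follow from a structure theorem for the limits of arbitrary strategyproof mechanisms as the number of alternatives grows.

JEL codes: D82, D71, H41

Keywords: budget balance; money burning; randomized mechanisms; sink mechanisms; Green–Laffont impossibility.

## 1 Introduction

A housing cooperative has to agree on a renovation plan. A plan settles the roof, the facade, the courtyard and many smaller matters, so the plans far outnumber the residents. Each resident knows privately what each plan is worth to her, and the residents are prepared to compensate one another with money. They would like to choose the plan of largest total value. They would also like the money to stay inside the cooperative.

These wishes conflict if truthful reporting is to be a dominant strategy (Green and Laffont, 1979). There are two classical responses. The VCG mechanism (Vickrey, 1961; Clarke, 1971; Groves, 1973) chooses the best plan and burns the payments. A sink mechanism leaves one resident out of the decision and hands the payments to her.

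Both responses look crude, and a designer who can randomize has many other options. She can smooth the decision, weight the agents at random, or let the treatment of each agent depend on the other reports. This paper determines how much all such options can achieve in the worst case.

### 1.1 Contributions of this paper

We study guarantees that hold for every number $m$ of alternatives. The best guarantee weakens as $m$ grows, so this is the same as studying the limit $m\to\infty$. Let $M$ be the length of the interval of possible values. The entries below are optimal among all randomized strategyproof mechanisms.

| Constraint | Measure | Optimal value | Optimal mechanism |
|---|---|---|---|
| Balance, $n\ge3$ | welfare lost | $M$ | one fixed sink |
| Balance, $n=2$ | welfare lost | $M/2$ | proportional gain (Section 4) |
| Balance | share of optimal welfare | $(n-1)/n$ | uniformly random sink |
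| No deficit | share left after payments | $n/(n+1)$ | VCG with probability $\frac1{n+1}$, otherwise a random sink |

In Section 3 we develop the tool behind the lower bounds. From any sequence of strategyproof mechanisms we extract a *limit mechanism* with the same guarantee (Lemma 1). We show that a limit mechanism selects among its alternatives by maximizing a randomly weighted sum of values, and we determine how budget balance restricts the weights (Theorem 1). For guarantees that do not depend on the unit of money, balance forces some weight to be zero. A sink thus appears in the limit even if the original mechanisms have none.

In Section 4 we find the minimum inefficiency under budget balance (Theorem 2). In Section 5 we find the minimum of inefficiency plus burnt money, for every rate of exchange between the two (Theorem 3). Proofs are in the appendix.

### 1.2 Relationship to the literature

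The closest work is Nath and Sandholm (2016), whose model we use. They prove that a deterministic, neutral, strategyproof, budget-balanced mechanism has a sink and loses $M$ in the worst case. They obtain the same bound for mechanisms that draw a sink at random when $m>n$. For unrestricted randomized mechanisms they treat $n=m=2$, with a lower bound of $M/7$ and a numerical bound of about $M/5$. They leave open the structure and performance of optimal mechanisms for general $n$. They also introduce a joint objective of inefficiency and imbalance, which they study for deterministic mechanisms.

The sink goes back to Green and Laffont (1979), and the random sink was studied by Faltings (2004). Guo et al. (2011) prove welfare guarantees for it and optimize within two classes of related public-good mechanisms. Hashimoto and Shiozawa (2016) show that it is second-best efficient for binary decisions. The achievability of the last two rows of the table is a short calculation with these known ingredients, and we claim no novelty for it. Our contribution is that nothing does better.

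Restricted domains permit better guarantees. Identical objects can be allocated efficiently with little burning (Guo and Conitzer, 2009; Moulin, 2009). Inefficient allocation can reduce the total loss further (de Clippel et al., 2014; Mishra and Sharma, 2016). For a single public project, Guo (2026) gives efficient no-deficit mechanisms whose welfare ratio tends to one. Corollary 1 shows that efficient no-deficit mechanisms guarantee nothing in the general domain.

Lower bounds for deterministic mechanisms usually start from the theorem of Roberts (1979) or its neutral version (Mishra and Sen, 2012). These do not apply to randomized mechanisms, which can be more powerful (Dobzinski and Dughmi, 2009) and form a very rich class even for one agent (Lahr and Niemeyer, 2024).

Our proof borrows several ideas. Balance is expressed through an $n$-fold mixed derivative, as in Laffont and Maskin (1980) and Walker (1980). The differential equations we use are those of John (1938), and Lemma 4 is in the spirit of the range theorems for the Radon transform (Helgason, 1999). Its conclusion resembles the random linear utility representation of Gul and Pesendorfer (2006).

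## 2 Model and definitions

There are $n\ge2$ agents and a set $A$ of $m$ alternatives. Agent $i$ has a private valuation $v_i:A\to I$, where $I$ is an interval of length $M$. A mechanism $\langle f,\mathbf p\rangle$ assigns to each profile $v$ a lottery $f(v)$ over $A$ and expected payments $p_i(v)$.

**Definition 1 (Strategyproofness).** A mechanism is *strategyproof* if, for all $i$, $v$ and $v_i'$,
$$v_i\cdot f(v)-p_i(v)\ \ge\ v_i\cdot f(v_i',v_{-i})-p_i(v_i',v_{-i}).$$

Let $\mathrm{OPT}(v)=\max_a\sum_i v_i(a)$. The *inefficiency* and the *surplus* at $v$ are
$$T_1(v)=\mathrm{OPT}(v)-\sum_i v_i\cdot f(v),\qquad T_2(v)=\sum_i p_i(v).$$

**Definition 2 (Budget).** A mechanism is *budget balanced* if $T_2\equiv0$. It has *no deficit* if $T_2\ge0$ everywhere.

The mechanism with *sink* $i$ runs VCG among the other agents and gives their payments to $i$. The *random sink* mechanism draws $i$ uniformly. Both are strategyproof and budget balanced.

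**Definition 3 (Sample inefficiency).** Let $I=(-M/2,M/2)$. Then $R_{n,m}$ is the infimum of $\frac1{nM}\sup_vT_1(v)$ over all strategyproof, budget-balanced mechanisms.

**Definition 4 (Relative spillover).** Let $I=[0,M)$ with $0<M\le\infty$, and let $\kappa>0$. Then $S_{n,m}(\kappa)$ is the infimum of the numbers $\rho$ for which some strategyproof no-deficit mechanism satisfies
$$T_1(v)+\kappa T_2(v)\le\rho\,\mathrm{OPT}(v)\quad\text{for all }v.$$

Definition 3 uses the measure of Nath and Sandholm. Definition 4 differs from their joint objective by excluding deficits and measuring the loss relative to $\mathrm{OPT}$. Both quantities are nondecreasing in $m$, because a mechanism for $m+1$ alternatives can be run on $m$ alternatives by duplicating one.

For vectors, $x\gg y$ means strict inequality in every coordinate. We write $\mathbf 1$ for the all-ones vector and $e_i$ for the unit vectors of $\mathbb R^n$. The set of weights is $\mathcal W=\{w\in\mathbb R^n_+:\mathbf 1\cdot w=1\}$, and $w_{\min}=\min_iw_i$.

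## 3 Strategyproof mechanisms with many alternatives

Consider a *default* alternative $0$, which everybody values at zero, and a list $X=(x^1,\dots,x^k)$ of *candidates*. The vector $x^a\in\mathbb R^n$ holds the agents' values for candidate $a$. The type of agent $i$ is $x_i=(x_i^1,\dots,x_i^k)$.

Let $\Omega_k$ be the set of lists in which, for each $i$, the numbers $0,x_i^1,\dots,x_i^k$ have range less than $1$. It is a product of open convex type spaces. We write $X_{-a}$ for the list with candidate $a$ deleted, and $X+t\mathbf 1$ for the list with $t\mathbf 1$ added to every candidate.

**Definition 5 (Limit mechanism).** A *limit mechanism* gives, for every $k$, probabilities $F=(F_1,\dots,F_k)$ and payments $\mathbf p$ on $\Omega_k$. The remaining probability goes to the default. Two conditions must hold.

1. The mechanism is strategyproof for every $k$.
2. If $x^a=0$, or if $x^a=x^b$ for some $b>a$, then $F_a(X)=0$, and deleting $a$ changes neither the other probabilities nor the payments.

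It is *scale-free* if it is defined on all lists, with $F(cX)=F(X)$ and $\mathbf p(cX)=c\,\mathbf p(X)$ for all $c>0$.

We obtain such an object by replacing each candidate with many identical alternatives. Later candidates receive far more copies than earlier ones, and the default receives the most.

**Lemma 1 (Reduction).** Let $M=1$.

(a) Suppose that for every $m$ some mechanism as in Definition 3 has $T_1\le L$ everywhere. Then some budget-balanced limit mechanism has $T_1\le L$ everywhere.

(b) Suppose that for every $m$ some mechanism as in Definition 4 achieves $\rho$. Then some scale-free, no-deficit limit mechanism has $T_1+\kappa T_2\le\rho\,\mathrm{OPT}$ on all lists of nonnegative vectors.

Let $\mathcal W_a(X)$ be the set of $w\in\mathcal W$ with $w\cdot x^a>w\cdot x^b$ for all candidates $b\ne a$. Let $B_w(X)$ be the set of maximizers of $w\cdot x^a$ over $a\in\{0,1,\dots,k\}$, where $x^0=0$.

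**Theorem 1 (Structure).** For every limit mechanism there is a measurable family of measures $\gamma_r$ on $\mathcal W$, $-1<r<1$, each of mass at most one, with the following properties.

(a) For almost every $X\in\Omega_k$, and every continuous $\chi$ with compact support in $\{t:X+t\mathbf 1\in\Omega_k\}$,
$$\int\chi(t)F_a(X+t\mathbf 1)\,dt=\int\!\!\int_{\mathcal W_a(X)}\chi(r-w\cdot x^a)\,\gamma_r(dw)\,dr.\tag{1}$$

(b) If the mechanism is scale-free, then $\gamma_r$ equals a fixed measure $\mu$ for $r>0$. For every list $X$ and every set $C$ of candidates,
$$\mu\{w:B_w(X)\subseteq C\}\ \le\ \sum_{a\in C}F_a(X)\ \le\ \mu\{w:B_w(X)\cap C\ne\emptyset\}.$$

(c) Suppose the mechanism is budget balanced, and let $P(r)=\gamma_r\{w\gg0\}$. Then $P(r)/r^{n-1}$ is nondecreasing on $(0,1)$. Moreover, for $0<r<1$, $\gamma_r$-almost every $w\gg0$ has $w_{\min}\ge(1-r)/n$.

Part (a) says that weights are drawn at random, with a law that may depend on the level $r$ reached by the weighted sum. In the scale-free case this dependence disappears. If such a mechanism is also budget balanced, (c) forces $P=0$. It is then a lottery over the default and weighted maximizers that each ignore some agent.

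The proof has three steps.

1. A potential argument shows that, in suitable positions, dominated candidates can be deleted.
2. We surround one candidate with $n$ nearby candidates. The probability that it survives their competition is the mass of a cone under a measure on $\mathcal W$.
3. Strategyproofness transports this measure along the hyperplanes on which $w\cdot x$ is constant, which determines $F$ on all lists.

## 4 Randomized, strategyproof, budget-balanced mechanisms

The case of two agents calls for a mechanism without a sink.

**Definition 6 (Proportional gain).** Let $n=2$ and fix an alternative $a_0$. Let $a^*$ be efficient, and let $G=\mathrm{OPT}(v)-v_1(a_0)-v_2(a_0)$. Choose $a^*$ with probability $G/2M$, and $a_0$ otherwise. Charge
$$p_i=\frac G{2M}\bigl(v_i(a^*)-v_i(a_0)\bigr)-\frac{G^2}{4M}.$$

For two alternatives, this has the allocation rule of a uniformly random posted price (compare Hagerty and Rogerson, 1987).

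**Theorem 2 (Optimal inefficiency).**
$$\lim_{m\to\infty}R_{n,m}=\begin{cases}1/4,&n=2,\\[2pt]1/n,&n\ge3.\end{cases}$$
These values are guaranteed for every $m$ by the proportional gain mechanism and by any single sink, respectively.

The exception at $n=2$ has a simple source. By Theorem 1(c), a balanced mechanism can give weight to all agents, but the probability of doing so must grow at least like $r^{n-1}$. At intermediate levels it must therefore fall back on the default. This costs less than a sink for two agents, and more for three or more.

## 5 Jointly minimizing budget imbalance and inefficiency

**Theorem 3 (Optimal spillover).** For every $n\ge2$ and $\kappa>0$,
$$\lim_{m\to\infty}S_{n,m}(\kappa)=\frac\kappa{1+n\kappa}.$$
This value is guaranteed for every $m$ by running VCG with probability $1/(1+n\kappa)$ and the random sink mechanism otherwise.

Rebates are the main obstacle to the lower bound, since an agent's payment may contain an arbitrary function of the other reports. We neutralize them with decoy candidates. The decoys make two profiles look the same to every group of $n-1$ agents, although the profiles generate different surpluses.

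**Corollary 1.** Among strategyproof mechanisms for nonnegative valuations, the largest share of $\mathrm{OPT}$ that can be guaranteed to the agents for all $m$, net of payments, is

- $(n-1)/n$ under budget balance;
- $n/(n+1)$ under no deficit;
- $0$ under no deficit and efficiency.

*Proof.* The agents' total utility is $\mathrm{OPT}-T_1-T_2$, so the second claim is the case $\kappa=1$. If $T_2\equiv0$, Theorem 3 applies for every $\kappa$, and we let $\kappa\to\infty$. The random sink attains the resulting bound, as the proof of Theorem 3 shows. If $T_1\equiv0$ and $T_2\le\beta\,\mathrm{OPT}$, then $\beta\ge1/(1+n\kappa)$ for every $\kappa$, so $\beta\ge1$. VCG guarantees the share $0$. ∎

Permission to burn money is thus worth exactly as much as one additional agent.

## 6 Summary and future research

We determined the optimal randomized mechanisms for the general quasi-linear domain, under budget balance and under money burning. Apart from the additive measure with two agents, the two classical remedies and a lottery between them cannot be improved.

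Our lower bounds concern the limit in $m$, and the proof gives no rate of convergence. The exact optimum for a fixed small $m$ remains open. So does the exact joint optimum when deficits are allowed, or when the joint loss is measured additively.

## References

Clarke, E. (1971). Multipart pricing of public goods. *Public Choice* 11.

de Clippel, G., V. Naroditskiy, M. Polukarov, A. Greenwald and N. Jennings (2014). Destroy to save. *Games and Economic Behavior* 86.

Dobzinski, S. and S. Dughmi (2009). On the power of randomization in algorithmic mechanism design. *FOCS*.

Faltings, B. (2004). A budget-balanced, incentive-compatible scheme for social choice. *Agent-Mediated Electronic Commerce VI*.

Green, J. and J.-J. Laffont (1979). *Incentives in Public Decision Making*. North-Holland.

Groves, T. (1973). Incentives in teams. *Econometrica* 41.

Gul, F. and W. Pesendorfer (2006). Random expected utility. *Econometrica* 74.

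Guo, M. (2026). Asymptotically optimal public project redistribution without bounded precision: a complex-analytic proof. arXiv:2610.10995.

Guo, M. and V. Conitzer (2009). Worst-case optimal redistribution of VCG payments in multi-unit auctions. *Games and Economic Behavior* 67.

Guo, M., V. Naroditskiy, V. Conitzer, A. Greenwald and N. Jennings (2011). Budget-balanced and nearly efficient randomized mechanisms: public goods and beyond. *WINE*.

Hagerty, K. and W. Rogerson (1987). Robust trading mechanisms. *Journal of Economic Theory* 42.

Hashimoto, K. and K. Shiozawa (2016). Strategy-proof probabilistic mechanisms for public decision with money. ISER Discussion Paper 964.

Helgason, S. (1999). *The Radon Transform*, 2nd ed. Birkhäuser.

John, F. (1938). The ultrahyperbolic differential equation with four independent variables. *Duke Mathematical Journal* 4.

Laffont, J.-J. and E. Maskin (1980). A differential approach to dominant strategy mechanisms. *Econometrica* 48.

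Lahr, P. and A. Niemeyer (2024). Extreme points in multi-dimensional screening. arXiv:2412.00649.

Mishra, D. and A. Sen (2012). Roberts' theorem with neutrality: a social welfare ordering approach. *Games and Economic Behavior* 75.

Mishra, D. and T. Sharma (2016). Balanced ranking mechanisms. arXiv:1604.08379.

Moulin, H. (2009). Almost budget-balanced VCG mechanisms to assign multiple objects. *Journal of Economic Theory* 144.

Nath, S. and T. Sandholm (2016). Efficiency and budget balance in general quasi-linear domains. arXiv:1610.01443. Journal version: *Games and Economic Behavior* 113 (2019).

Roberts, K. (1979). The characterization of implementable choice rules. In *Aggregation and Revelation of Preferences*. North-Holland.

Vickrey, W. (1961). Counterspeculation, auctions, and competitive sealed tenders. *Journal of Finance* 16.

Walker, M. (1980). On the nonexistence of a dominant strategy mechanism for making optimal public decisions. *Econometrica* 48.

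## Appendix

### Proof of Lemma 1

We first put the given mechanisms in a normal form.

*Shifts.* Before running a mechanism, add a constant to each report so that $\max v_i+\min v_i=0$ in case (a), or $\min v_i=0$ in case (b). This extends the mechanism to all valuations of range less than $1$ and preserves strategyproofness. In case (b), the right side of the guarantee becomes $\rho\,(\mathrm{OPT}(v)-\sum_i\min v_i)$.

*Payments.* Let $\|v\|$ be the largest range of a valuation in $v$. The guarantees give $0\le T_2(v)\le C\|v\|$, where $C$ denotes constants independent of $m$. Put $\tilde p_i(v)=p_i(v)-p_i(0,v_{-i})$. Strategyproofness between $v_i$ and $0$ gives $0\le\tilde p_i(v)\le\|v\|$.

Hence $H(v)=\sum_ip_i(0,v_{-i})$ satisfies $|H(v)|\le C\|v\|$. Each summand of $H$ omits an agent, so its $n$-fold mixed difference vanishes:
$$H(v)=\sum_{\emptyset\ne J\subseteq\{1,\dots,n\}}(-1)^{|J|+1}H(0_J,v_{-J}).$$
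Replace $p_i$ by $\tilde p_i$ plus the terms with $\min J=i$. This changes neither incentives nor $T_2$, and now $|p_i(v)|\le C\|v\|$.

*Neutrality.* Average each mechanism over all permutations of the alternatives. All the properties above are preserved.

*Limits.* Let $\mathrm{LIM}$ denote a Banach limit. This is a positive, translation-invariant linear functional that extends the limit at infinity to all bounded functions on $\mathbb N$, or on $(0,\infty)$.

Given $X\in\Omega_k$ and positive integers $K_1,\dots,K_k$, consider the profile with $K_a$ alternatives of value vector $x^a$ for each $a$, and $m-\sum_aK_a$ alternatives of value vector $0$. Apply
$$\mathrm{LIM}_{K_1}\cdots\mathrm{LIM}_{K_k}\,\mathrm{LIM}_m$$
to the total probability of each block and to each payment. This defines $F$ and $\mathbf p$. Strategyproofness, the budget constraint and the guarantee are linear constraints, so they pass to the limit.

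Suppose that $x^a=x^b$ with $b>a$. Up to a permutation, the profile is the one for $X_{-a}$ with $K_b$ replaced by $K_a+K_b$. By neutrality, block $a$ has probability at most $K_a/(K_a+K_b)$. The limit in $K_b$ is taken with $K_a$ fixed. It sends this probability to zero and, by translation invariance, removes $K_a$ from the other probabilities and the payments. If $x^a=0$, block $a$ merges with the default block and the same conclusion follows from the limit in $m$. This proves (a).

For (b), pass further to $\mathrm{LIM}_\tau F(e^{-\tau}X)$ and $\mathrm{LIM}_\tau\,e^\tau\mathbf p(e^{-\tau}X)$. These exist for every list by the bound on payments. They are scale-free and inherit all the other properties. ∎

### Proof of Theorem 1

Derivatives are taken in the sense of distributions. Write $\partial_{a,i}=\partial/\partial x_i^a$. For a vector variable, $D$ denotes the derivative in direction $\mathbf 1$; thus $D_a=\sum_i\partial_{a,i}$.

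By strategyproofness, $u_i=x_i\cdot F-p_i$ is convex in $x_i$ with subgradient $F$. Hence $\alpha\cdot F$ weakly increases when $x_i$ moves in any direction $\alpha\in\mathbb R^k$. We will use the following consequence.

> $(*)$ Fix $X$, $i$, $\alpha$ and a dense set of types of agent $i$. There are lists $X^{(l)}\to X$, obtained by replacing $x_i$ with types from this set, such that $\alpha\cdot F(X)\le\liminf_l\alpha\cdot F(X^{(l)})$.

To see this, choose types $x_i+t_l\alpha_l$ in the dense set with $t_l\downarrow0$ and $\alpha_l\to\alpha$.

**Lemma 2 (Regularity).** $F_a$ is nondecreasing in $x^a$. It vanishes if $x^a\le0$, or if $x^a\le x^b$ for some $b>a$. The map $F$ is Lebesgue measurable, also when some candidates are held fixed. It satisfies
$$\partial_{a,i}F_b=\partial_{b,i}F_a,\tag{2}$$
and each component satisfies *John's equations*
$$(\partial_{a,i}\partial_{b,j}-\partial_{a,j}\partial_{b,i})F_c=0.\tag{3}$$

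*Proof.* Monotonicity follows by moving one agent at a time. The vanishing then follows from Definition 5.

For measurability, use induction on the number of agents whose types vary. Consider the upper and lower limits of $F_a$ as the first agent's type is approached through rational types. They are measurable by induction, and they enclose $F_a$ by $(*)$. They agree wherever $u_1$ is differentiable in $x_1$, hence almost everywhere by Fubini's theorem. So $F_a$ is measurable.

Equation (2) holds because $F$ is a gradient in $x_i$. Applying it three times gives
$$\partial_{a,i}\partial_{b,j}F_c=\partial_{a,i}\partial_{c,j}F_b=\partial_{b,i}\partial_{c,j}F_a=\partial_{b,i}\partial_{a,j}F_c.\qquad∎$$

Let $Q\subset\mathbb R^n$ be an open box that contains $0$ and has sides of length $1$. The sets $Q^k$ cover $\Omega_k$. For $c\gg0$, let
$$Q_c=\{x\in Q:\ x-\tau c\in Q\text{ and }x-\tau c\ll0\text{ for some }\tau\ge0\}.$$
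This set is open and convex, and every point of $Q$ lies in some $Q_c$. If $Q$ is centered at a multiple of $\mathbf 1$, then $Q_{\mathbf 1}$ contains all points $t\mathbf 1$ of $Q$.

**Lemma 3 (Dominated candidates).** Fix $Q$, $c$ and a set $J$ of consecutive positions. The following holds for almost every $X\in Q^k$ whose candidates in $J$ lie in $Q_c$. If $a,b\in J$ and $x^b\ll x^a$, then $F_b(X)=0$, and deleting $b$ leaves the other probabilities unchanged.

*Proof.* First, a candidate with $x^b\ll0$ can be deleted almost everywhere. Indeed, raise $x^b$ to $0$ one coordinate at a time. Since $F_b=0$ throughout, a move in coordinate $i$ leaves $u_i$ unchanged as a function of agent $i$'s other values. So the other probabilities are unchanged almost everywhere. At $x^b=0$, Definition 5 applies.

For $b\in J$, choose $\tau$ as in the definition of $Q_c$ and put
$$I_b(X)=\int_0^\tau F_b(x^b-tc,X_{-b})\,dt\ \ge0.$$
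This does not depend on $\tau$. Write $\nabla_a=\sum_ic_i\partial_{a,i}$. By (2) and the first paragraph, for $a\ne b$,
$$\nabla_bI_b=F_b,\qquad\nabla_aI_b=F_a(X)-F_a(X_{-b}).$$
For distinct $a,b\in J$, the expression $I_b(X)+I_a(X_{-b})-I_a(X)-I_b(X_{-a})$ is therefore annihilated by $\nabla_a$. It vanishes when $x^a\ll0$, so it vanishes almost everywhere.

Now delete the candidates of $J$ one at a time and add up the corresponding quantities $I$. We have just shown that, almost everywhere, the sum $\Phi(X)$ does not depend on the order. Thus, for runs $J$ of any length,
$$\Phi(X)=\Phi(X_{-b})+I_b(X)\qquad(b\in J).$$

Suppose that $x^b\ll x^a$ with $a,b\in J$. Extend the run by appending, for each $a'\in J\setminus\{b\}$ in order, a new candidate strictly and slightly above $x^{a'}$. Appending candidates cannot decrease $\Phi$. Every original member of $J$ is now dominated by a later candidate, so by Lemma 2 the original members can be deleted without changing $\Phi$.

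Let the increments tend to zero. By continuity of translations in $L^1_{\rm loc}$, we get $\Phi(X)\le\Phi(X_{-b})$ almost everywhere. Hence $I_b=0$, and so $F_b=0$, almost everywhere on $\{x^b\ll x^a\}$.

By (2), the other probabilities do not depend on $x^b$ in this region. Its sections in $x^b$ are convex and meet $\{x^b\ll0\}$, where $b$ can be deleted. ∎

**Lemma 4 (Cones).** Let $g(Y)\in[0,1]$ be a measurable function of $Y=(y^1,\dots,y^n)\in(\mathbb R^n)^n$ that satisfies John's equations. Suppose that, for each $b$, $g$ vanishes on $\{y^b\ll0\}$ and does not depend on $y^b$ on $\{y^b\gg0\}$. Then there is a unique measure $\nu$ on $\mathcal W$ such that, almost everywhere,
$$g(Y)=\nu\{w:\ w\cdot y^b>0\text{ for all }b\}.$$

*Proof.* Let $\psi(y)$ be bounded, zero for $y\ll0$, and equal to a constant $\psi_+$ for $y\gg0$. Define
$$\mathcal L_\beta\psi(y)=\int e^{\beta s}(D\psi)(y-s\mathbf 1)\,ds=\psi_++\beta\int e^{\beta s}\bigl[\psi(y-s\mathbf 1)-\psi_+1_{s<0}\bigr]\,ds.\tag{4}$$
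Both integrands vanish for $|s|>\|y\|_\infty$. The first expression shows that $\mathcal L_\beta$ commutes with differentiation and that $D\mathcal L_\beta\psi=\beta\mathcal L_\beta\psi$. The second shows that $\mathcal L_\beta\psi=\psi_++O(\|y\|)$ near zero. For $w\in\mathcal W$, the operator sends $1_{w\cdot y>0}$ to $e^{\beta w\cdot y}$, which gives the uniqueness of $\nu$.

*A common transform.* Let $\beta\in\mathbb R^n$ have nonzero entries. Apply $\mathcal L_{\beta_b}$ to $g$ in each variable $y^b$, and call the result $L(Y;\beta)$. It satisfies John's equations and $D_bL=\beta_bL$. Summing John's equations over $j$ gives $\beta_a\partial_{b,i}L=\beta_b\partial_{a,i}L$. Regarding $Y$ as the matrix with columns $y^b$, we conclude that
$$L(Y;\beta)=E_\beta(Y\beta)$$
for some locally bounded function $E_\beta$ on $\mathbb R^n$.

Let $g_1(y)$ be the value of $g$ when $y^n=y$ and all other $y^b\gg0$. By (4), locally uniformly,
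$$L(Y;\beta)=\mathcal L_{\beta_n}g_1(y^n)+O\Bigl(\max_{b<n}\|y^b\|\Bigr).$$
Letting $y^1,\dots,y^{n-1}\to0$ gives $E_\beta(\beta_ny)=\mathcal L_{\beta_n}g_1(y)$ almost everywhere. So $E_\beta$ depends only on $\beta_n$. By the same argument it depends only on $\beta_1$. Since $n\ge2$, it is a single function $E$, and $DE=E$.

*A distribution.* Put $g_Y(s)=g(y^1-s_1\mathbf 1,\dots,y^n-s_n\mathbf 1)$ and $\pi_Y=(-1)^n\partial_{s_1}\cdots\partial_{s_n}g_Y$. For almost every $Y$, the distribution $\pi_Y$ is supported in $\prod_b[\min_iy_i^b,\max_iy_i^b]$. Its Laplace transform equals $E(Y\beta)$ for almost every $\beta$.

Taking one such invertible $Y$ shows that $E$ is, almost everywhere, the Laplace transform of a compactly supported distribution $\nu$ on $\mathbb R^n$. Then, for almost every $Y$, $\pi_Y$ is the image of $\nu$ under $w\mapsto Y^{\mathsf T}w$.

The support condition gives $\min_iy_i\le w\cdot y\le\max_iy_i$ for all $y$ and all $w\in\operatorname{supp}\nu$. Thus $\operatorname{supp}\nu\subseteq\mathcal W$. The equation $DE=E$ gives $(\mathbf 1\cdot w-1)\nu=0$, so $\nu$ is a distribution on the hyperplane $\mathcal H=\{\mathbf 1\cdot w=1\}$.

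*Positivity.* The function $g_Y$ vanishes when some $s_b$ is large. It is therefore the convolution of $\pi_Y$ with the indicator of the negative orthant. Fix an admissible $Y$ close to the identity, and let $K=\{z:Y^{\mathsf T}z\gg0\}$. Then $K\cap\mathcal H$ is bounded and has nonempty interior in $\mathcal H$. Since $g_Y\ge0$, every test function $\theta\ge0$ on $\mathbb R^n$ satisfies
$$\Bigl\langle\nu,\ w\mapsto\int\theta(z)\,1_{w-z\in K}\,dz\Bigr\rangle\ge0.$$
Write $z=w'-\frac\tau n\mathbf 1$ with $w'\in\mathcal H$. Take $\theta(z)=\varphi(w')\chi(\tau)$, where $\varphi,\chi\ge0$ and $\chi$ is supported in $(0,\varepsilon)$. For $w\in\mathcal H$, the condition $w-z\in K$ reads
$$w-w'\in\tau\bigl(K\cap\mathcal H-\tfrac1n\mathbf 1\bigr).$$
So the inner integral is the convolution of $\varphi$ with a nonnegative kernel supported within $O(\varepsilon)$ of the origin. After normalization it tends to $\varphi$ in $C^\infty$. Hence $\langle\nu,\varphi\rangle\ge0$, and $\nu$ is a measure.

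The convolution formula now reads $g_Y(s)=\nu\{w:w\cdot y^b>s_b\text{ for all }b\}$ for almost every $(Y,s)$, which is the claim. ∎

**Part (a).** *Step 1: local competition.* Fix $k$ and $a$. Insert the candidates $x^a-\varepsilon y^1,\dots,x^a-\varepsilon y^n$ immediately after $x^a$, and let $g^\varepsilon(X,Y)$ be the probability of $a$. Choose one sequence $\varepsilon\to0$ along which, for all $k$ and $a$, these functions converge weak-$*$ on compact subsets of $\Omega_k\times(\mathbb R^n)^n$. Call the limit $g(X,Y)$.

John's equations survive when the vector variables are replaced by independent linear combinations of them. So $g$ satisfies them in all the variables $x^b$ and $y^b$. For small $\varepsilon$, the run formed by $a$ and the inserted candidates lies in some $Q_c$. By Lemma 3, $g$ vanishes if some $y^b\ll0$, and it does not depend on $y^b$ where $y^b\gg0$. It equals $F_a(X)$ if all $y^b\gg0$.

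For almost every $X$, Lemma 4 therefore gives a measure $\nu_X^{k,a}$ of total mass $F_a(X)$. Its Laplace transform is
$$E(X,u)=\int e^{w\cdot u}\,\nu^{k,a}_X(dw)=\bigl(\mathcal L_1g_1(X,\cdot)\bigr)(u).$$
In particular it is measurable in $X$. Put $\Lambda^{k,a}=\nu_X^{k,a}(dw)\,dX$.

*Step 2: transport.* The function $E$ inherits John's equations in $(x^b,u)$. By uniqueness of Laplace transforms, $(w_j\partial_{b,i}-w_i\partial_{b,j})\Lambda^{k,a}=0$. Summing over $j$ gives
$$\partial_{b,i}\Lambda^{k,a}=w_iD_b\Lambda^{k,a}.\tag{5}$$
Write $x^b=\xi^b+t_b\mathbf 1$ with $\mathbf 1\cdot\xi^b=0$, and normalize $d\xi^b$ so that $dx^b=d\xi^b\,dt_b$. Put $s_b=w\cdot x^b=t_b+w\cdot\xi^b$. In the coordinates $(\xi,s,w)$, equation (5) says that $\Lambda^{k,a}$ is locally invariant under translations of $\xi$.

For fixed $(s,w)$, the admissible $\xi$ form a convex set. If nonempty, this set contains $0$, because $s=\sum_iw_ix_i$ is itself an admissible type. Hence, on the whole domain,
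$$\Lambda^{k,a}=d\xi\otimes\Gamma^{k,a}(ds,dw)$$
for a Radon measure $\Gamma^{k,a}$.

The $X$-marginal of $\Lambda^{k,a}$ is at most Lebesgue measure. Test this inequality against $\varphi(\xi)\chi(t)$, with $\chi\ge0$ and with $\varphi$ an approximate identity at $0$. It follows that the $s$-marginal of $\Gamma^{k,a}$ is at most Lebesgue measure. In particular, the sets $\{s_b=s_{b'}\}$, $b\ne b'$, have measure zero. For $k=1$ we may write $\Gamma^{1,1}=\gamma_r(dw)\,dr$, with $\gamma_r$ of mass at most one. We abbreviate $\nu_x^{1,1}$ to $\nu_x$.

*Step 3: identification.* Consider lists near $(s_1\mathbf 1,\dots,s_k\mathbf 1)$, where the $s_b$ are distinct. Lemma 3 applies with $c=\mathbf 1$ to the entire list, including the inserted candidates.

If $s_a$ is not the largest, then $g=0$ near this point. If it is the largest, the other original candidates can be deleted, so $\nu_X^{k,a}=\nu_{x^a}$. These neighborhoods determine $\Gamma^{k,a}$ away from ties, and ties have measure zero. Therefore
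$$\Gamma^{k,a}=1_{\{s_a>s_b\text{ for all }b\ne a\}}\ \gamma_{s_a}(dw)\,ds.$$
Returning to the original coordinates and taking total masses gives
$$F_a(X)=\nu_{x^a}\bigl(\mathcal W_a(X)\bigr)\quad\text{for almost every }X\in\Omega_k.\tag{6}$$
For almost every $\xi$, the measure $\nu_{\xi+t\mathbf 1}(dw)\,dt$ is the image of $\gamma_r(dw)\,dr$ under $t=r-w\cdot\xi$, restricted to the domain. Also $\mathcal W_a(X+t\mathbf 1)=\mathcal W_a(X)$. So (6) gives (1).

**Part (b).** Scale-freeness gives $g(cx,cY)=g(x,Y)$ for $k=1$. Thus $\nu_{cx}=\nu_x$ and $\gamma_{cr}=\gamma_r$ almost everywhere, for each $c>0$. We may therefore take $\gamma_r=\mu$ for all $r>0$. For $r<0$ we have $\gamma_r=0$, because a candidate below the default is never chosen. By (6) and scaling, for almost every list,
$$F_a(X)=\mu\{w:B_w(X)=\{a\}\}.$$

Fix $\alpha\in\mathbb R^k$ and put $\alpha_0=0$. The function
$$\Psi(X)=\int\max_{a\in B_w(X)}\alpha_a\ \mu(dw)$$
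is upper semicontinuous by Fatou's lemma, and $\alpha\cdot F=\Psi$ almost everywhere. By $(*)$, if $\alpha\cdot F\le\Psi$ holds for a dense set of types of one agent, with the other types fixed, then it holds for all her types. Using Fubini's theorem and treating the agents in turn, we obtain $\alpha\cdot F\le\Psi$ everywhere. Take $\alpha$ to be plus or minus the indicator of $C$.

**Part (c).** Budget balance says that $\sum_iu_i=\sum_a(\mathbf 1\cdot x^a)F_a$. Write $u_i=\tilde u_i+h_i$, where $h_i$ is the utility of agent $i$ at type $0$. The function $\tilde u_i$ is a line integral of $F$, so it is measurable. Hence $\sum_ih_i$ is measurable, and its $n$-fold mixed differences vanish.

Apply $\partial_{b_1,1}\cdots\partial_{b_n,n}$ to the balance equation. Since $\partial_{b,i}\tilde u_i=F_b$, the left side cancels the terms on the right in which a derivative falls on $\mathbf 1\cdot x^a$. What remains is $\sum_a(\mathbf 1\cdot x^a)\,\partial_{b_1,1}\cdots\partial_{b_n,n}F_a=0$. By (2), this is
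$$\Bigl(\sum_a(\mathbf 1\cdot x^a)\,\partial_{a,1}\Bigr)\partial_{b_2,2}\cdots\partial_{b_n,n}F_{b_1}=0.$$
Use the list $(x,x-\varepsilon y)$, with $b_1=1$ and $b_2=\dots=b_n=2$. The weak-$*$ limit of $F_1$ on these lists is $g_1(x,y)=\nu_x\{w\cdot y>0\}$. It satisfies
$$\bigl[(\mathbf 1\cdot x)\,\partial_{x_1}+(\mathbf 1\cdot y)\,\partial_{y_1}\bigr]\partial_{y_2}\cdots\partial_{y_n}g_1=0,\tag{7}$$
where the subscripts now denote coordinates of $x$ and $y$.

For a multi-index $\ell\ne0$, equation (4) and integration by parts give
$$\int e^{\beta s}(\partial_y^\ell g_1)(x,u-s\mathbf 1)\,ds=\beta^{|\ell|-1}\int w^\ell e^{\beta w\cdot u}\,\nu_x(dw).$$
Put $y=u-s\mathbf 1$ in (7) and integrate against $e^s\,ds$. Here $\mathbf 1\cdot y=\mathbf 1\cdot u-ns$, and the factor $s$ is handled by differentiating the last display at $\beta=1$. With $\Pi(w)=w_1\cdots w_n$, and using (5) in the first term, we obtain
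$$(\mathbf 1\cdot x)\,D_x\!\int\Pi\,e^{w\cdot u}\,d\nu_x+\int\Pi\,\bigl[\mathbf 1\cdot u-n(n-1)-n\,w\cdot u\bigr]e^{w\cdot u}\,d\nu_x=0.$$
Restrict this equation to $x=r\mathbf 1$ by testing against $\varphi(\xi)\chi(t)$, as in Step 2. The function
$$N(r,u)=\int\Pi(w)\,e^{(w-\mathbf 1/n)\cdot u}\,\gamma_r(dw)$$
then satisfies
$$r\,\partial_rN=(n-1)N+u\cdot\nabla_uN.$$
So $r^{1-n}N(r,u/r)$ does not depend on $r\in(0,1)$, outside a null set. Equivalently, the image of $r^{1-n}\Pi\,\gamma_r$ under $w\mapsto(w-\mathbf 1/n)/r$ is a fixed measure $\zeta$. We redefine $\gamma_r$ on the null set so that this holds for all $r\in(0,1)$.

Letting $r\to1$ shows that $\zeta$ is supported in $\mathcal W-\mathbf 1/n$. This gives $w_{\min}\ge(1-r)/n$ on the part of $\gamma_r$ where $\Pi>0$. It also gives
$$\frac{P(r)}{r^{n-1}}=\int\frac{\zeta(dz)}{\prod_i(1/n+rz_i)}.$$
Since $\sum_iz_i=0$, the logarithm of the denominator is concave in $r$ with derivative zero at $r=0$. The denominator is therefore nonincreasing, which proves (c). ∎

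### Proof of Theorem 2

*Upper bounds.* A sink mechanism maximizes the welfare of the other agents, so it loses at most the range of the sink's valuation. This is less than $M$.

In the proportional gain mechanism, $0\le G<2M$ and the payments sum to zero. The utility of agent $i$ is $v_i(a_0)+G^2/4M$. This is convex in $v_i$, and the chosen lottery is a subgradient, so the mechanism is strategyproof. Its inefficiency is $G(1-G/2M)\le M/2$.

*Lower bounds.* Let $M=1$ and $L>n\sup_mR_{n,m}$. By Lemma 1 there is a budget-balanced limit mechanism with $T_1\le L$. Let $P$ be as in Theorem 1, and let $Z(r)=\gamma_r\{w_{\min}=0\}$.

Fix $d\in(0,1)$ and a continuous $\chi\ge0$ with compact support in $(0,1)$. For small $\delta>0$, consider
$$X(\delta)=(-\delta\mathbf 1,\,-de_1,\dots,-de_n).$$
For $t\in\operatorname{supp}\chi$, the list $X(\delta)+t\mathbf 1$ lies in $\Omega_{n+1}$. Choose lists $X'\to X(\delta)$ at which (1) holds and at which ties have measure zero. Almost every list qualifies.

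The levels $r$ that contribute to (1) stay in a compact subset of $(0,1)$. If $w_{\min}=0$, one of the last $n$ candidates wins, with weighted sum tending to $0$. If $w\gg0$, Theorem 1(c) bounds $w_{\min}$ away from zero. For small $\delta$ we then have $dw_{\min}>\delta$, so the first candidate wins. Therefore
$$\int\chi(t)F_1(X'+t\mathbf 1)\,dt\to\int\chi(r+\delta)P(r)\,dr,\qquad\int\chi(t)\sum_{a>1}F_a(X'+t\mathbf 1)\,dt\to\int\chi(r)Z(r)\,dr.\tag{8}$$

Raising the last $n$ candidates by $h\mathbf 1$ cannot lower their total probability. It turns $X(\delta)$ into $X(\delta+h)+h\mathbf 1$. By (8), $\int\chi(r-h)Z(r)\,dr\ge\int\chi(r)Z(r)\,dr$ for small $h>0$. So $Z$ agrees almost everywhere on $(0,1)$ with a nondecreasing function.

For almost all $t<r$ in $(0,1)$, Theorem 1(c) now gives
$$1\ge Z(r)+P(r)\ge Z(t)+(r/t)^{n-1}P(t).$$
Letting $r\to1$, we get
$$P(t)\le t^{n-1}\bigl(1-Z(t)\bigr).\tag{9}$$

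At $X(\delta)+t\mathbf 1$, the first candidate has welfare $n(t-\delta)$. The other candidates have welfare $nt-d$, and the default has welfare $0$. Integrate the inequality $T_1\le L$ against $\chi$ along $X'+t\mathbf 1$. Use (8), both for $\chi(t)$ and for $t\chi(t)$, and then let $\delta\to0$ and $d\to1$. For almost every $t\in(0,1)$ this gives
$$L\ \ge\ Z(t)+nt\bigl(1-Z(t)-P(t)\bigr).$$
By (9),
$$L\ \ge\ Z(t)+\bigl(1-Z(t)\bigr)\,nt(1-t^{n-1})\ \ge\ \min\{1,\ nt(1-t^{n-1})\}.$$
Let $t\to1/2$. The second entry tends to $1/2$ for $n=2$, and to at least $9/8$ for $n\ge3$. Hence $L\ge1/2$ for $n=2$ and $L\ge1$ for $n\ge3$. ∎

### Proof of Theorem 3

*Upper bound.* Let $\overline W=\frac1n\sum_i\max_a\sum_{j\ne i}v_j(a)$. Then $\overline W\ge\frac{n-1}n\mathrm{OPT}$. Since valuations are nonnegative, the random sink has welfare at least $\overline W$. The VCG surplus is $n\overline W-(n-1)\mathrm{OPT}\ge0$.

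If VCG is run with probability $q=1/(1+n\kappa)$, then $1-q=n\kappa q$. Hence
$$T_1+\kappa T_2\le(1-q)(\mathrm{OPT}-\overline W)+\kappa q\bigl(\mathrm{OPT}-n(\mathrm{OPT}-\overline W)\bigr)=\kappa q\,\mathrm{OPT}.$$

*Lower bound.* By rescaling, or by restriction if $M=\infty$, assume $M=1$. Let $\rho>\sup_mS_{n,m}(\kappa)$. Take the scale-free limit mechanism from Lemma 1(b) and its measure $\mu$ from Theorem 1(b).

Fix $0<\delta<\eta<1/n$, neither of which is an atom of $w_{\min}$ under $\mu$. Let $X^0$ consist of the $n$ candidates $\mathbf 1-e_j$ and the $2n$ *decoys* $(1-\theta)(\mathbf 1-e_j)$, $\theta\in\{\delta,\eta\}$. For $\theta\in\{\delta,\eta\}$, let $X^\theta$ be $X^0$ with the candidate $(1-\theta)\mathbf 1$ placed first. Then $\mathrm{OPT}(X^\theta)=n(1-\theta)$.

The best weighted sum in $X^0$ is $1-w_{\min}>0$. It is attained by neither a decoy nor the default. The new candidate wins exactly when $w_{\min}>\theta$. By Theorem 1(b), the expected welfare at $X^\theta$ is
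$$W(\theta)=n(1-\theta)\,\mu\{w_{\min}>\theta\}+(n-1)\,\mu\{w_{\min}<\theta\}.$$

Next we compute the utilities. Lower agent $i$'s value for the first candidate by an amount $s$ running from $0$ to $1-\theta$. At the end this candidate coincides with a later decoy. By Definition 5, her utility is then $u_i(X^0)$, for both values of $\theta$.

Along the way, the candidate beats $X^0$ under $w$ exactly when $w_is<w_{\min}-\theta$. It never ties or wins if $w_{\min}=0$. If $w\gg0$, it ties for at most one $s$, and $(w_{\min}-\theta)/w_i\le1-\theta$. Integrating its probability over $s$ gives
$$u_i(X^\theta)=u_i(X^0)+\int_{w\gg0}\frac{(w_{\min}-\theta)_+}{w_i}\,\mu(dw).$$

The surplus is welfare minus total utility, and $T_2(X^\delta)\ge0$. With $\sigma(w)=\sum_i1/w_i$, it follows that
$$T_2(X^\eta)\ \ge\ W(\eta)-W(\delta)+\int_{w\gg0}\bigl[(w_{\min}-\delta)_+-(w_{\min}-\eta)_+\bigr]\sigma(w)\,\mu(dw).$$
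The terms $u_i(X^0)$, which contain all rebates, have cancelled.

As $\delta\to0$, the right side converges, because $w_{\min}\sigma\le n$. Its limit is
$$\int_{w_{\min}>\eta}\eta\,(\sigma-n)\,d\mu+\int_{0<w_{\min}<\eta}(w_{\min}\sigma-1)\,d\mu.$$
Put $q=\mu\{w_{\min}>\eta\}$. Since $\sigma\ge n^2$ and $w_{\min}\sigma\ge1$, this limit is at least $n\eta(n-1)q$.

Every outcome other than the first candidate has welfare at most $n-1$, so $T_1(X^\eta)\ge(1-n\eta)(1-q)$. The guarantee at $X^\eta$ therefore yields
$$\rho\,n(1-\eta)\ \ge\ (1-n\eta)(1-q)+\kappa\,n\eta(n-1)\,q\ \ge\ \min\{1-n\eta,\ \kappa\,n\eta(n-1)\}.$$
Let $n\eta$ tend to $1/(1+\kappa(n-1))$ through admissible values. Both entries of the minimum tend to $\frac{\kappa(n-1)}{1+\kappa(n-1)}$, while $n(1-\eta)$ tends to $\frac{(n-1)(1+n\kappa)}{1+\kappa(n-1)}$. Hence $\rho\ge\kappa/(1+n\kappa)$. ∎
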